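\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rand}{\mathsf{Rand}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1.}\quad}

\begin{document}
\title{The Communication Complexity of Monitoring Elections\\ and Arbitrary Linear Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Items arrive at $k$ sites, and a center must know at all times the averages of $Q$ bounded statistics of the items, to within $\eps$. Scores and pairwise margins in an election, frequencies, ranks and range counts are all of this form. We determine the number of bits required for \emph{every} family of statistics, for both randomized and deterministic protocols, up to a factor polylogarithmic in $Qk/\eps$ and a constant factor in $\eps$. The answer is an explicit formula in the fat-shattering dimension of the set of possible averages. A single protocol attains it, even against an adaptive adversary.

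We then obtain matching upper and lower bounds for tracking an approximate winner among $m$ candidates under $t$-Approval, Approval, Borda, Bucklin, Cup, Copeland, Ranked Pairs and Schulze. For the last three rules, each doubling of the electorate costs $\tT(k+\min\{m^{3/2}\sqrt k/\eps,\ m/\eps^2\})$ bits. For Cup with many candidates and small $\eps$ it costs $\tT(mk^{2/3}/\eps)$ bits.
\end{abstract}

\section{Introduction}

Suppose that a video service asks its viewers to rank the films they have seen. The rankings are collected in several data centers, and the service wishes to display the current favorite. Forwarding every ranking is wasteful, since one more ranking hardly ever changes the answer. The same holds for an election authority that reports the leader while its polling stations are open. In both cases we would like to know how little communication suffices.

Filtser and Talmon~\cite{FT} formalized this question. Voters arrive one by one at $k$ sites, and a center has to name a candidate who could be made a winner by adding an $\eps$-fraction of new voters. For nine voting rules they gave protocols based on frequency counts, on checkpoints and on sampling. For most rules these protocols are incomparable, and the randomized lower bound of~\cite{FT} does not grow with the number $m$ of candidates. They asked for tight bounds and for a treatment of further rules.

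Behind this lies a more general question. Most voting rules see the electorate only through averages of bounded functions of the ballots, which we call \emph{linear statistics}. The basic problems of distributed monitoring, such as tracking frequencies, ranks and range counts, also ask for linear statistics. So far each family has needed its own protocol and its own lower bound. What property of a family determines the cost of tracking it?

We answer this for every finite family. Let $K\subseteq[-1,1]^Q$ be the convex hull of the items' vectors of statistics. Let $d(\delta)$ be the largest dimension of a coordinate projection of $K$ that contains a cube of side $2\delta$. Up to polylogarithmic factors and a constant factor in $\eps$, each doubling of the stream costs
\[
k+\sup_{\delta\ge\eps}\ d(\delta)\cdot\min\Big\{\frac{\delta\sqrt k}{\eps},\frac{\delta^2}{\eps^2}\Big\}
\quad\text{bits with randomness, and}\quad
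\sup_{\delta\ge\eps}\ d(\delta)\cdot\frac{\delta k}{\eps}
\quad\text{bits without}
\]
(Theorem~\ref{thm:main}). The first formula has a simple reading. After $n$ items, a further $\eps n\sqrt k/\delta$ items can hand each site $d(\delta)$ random bits whose sums across the sites move the averages by $\eps$. Resolving these sums costs about $k\,d(\delta)$ bits, and this can happen $\delta/(\eps\sqrt k)$ times before $n$ doubles. The theorem says that no stream is much harder than this. Our protocol remains correct when the items are chosen in reaction to its messages, which matters when voters can see the announced leader.

Naming a winner may be easier than estimating all statistics, so voting rules need lower bounds of their own. We prove matching bounds for seven of the nine rules in~\cite{FT}, and for Ranked Pairs and Schulze, which were left open there (Theorem~\ref{thm:voting} and Table~\ref{tab}). For Copeland, the term $m^2\sqrt k/\eps$ of~\cite{FT} improves to $m^{3/2}\sqrt k/\eps$, and the better of this bound and sampling is optimal. In particular, when $m\ge1/\eps^2$, sampling whole ballots is essentially optimal even for two sites. For Cup, the dependence on the number of sites can be $k^{2/3}$, strictly between the familiar $\sqrt k$ and $k$. Section~\ref{sec:discussion} gives an application to halfspace counting and lists what remains open.

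\subsection{Related Work}

\mypara{Communication in elections}
The closest work is~\cite{FT}. Besides the protocols above, it proves a randomized lower bound of $\Omega((\sqrt k/\eps+k)\log n/\log k)$ and a nearly tight deterministic lower bound for Approval. Thus our bounds for Plurality, and our deterministic bounds for Approval, were essentially known. So were, up to logarithmic factors (including $\log n$), the other upper bounds in the first two rows of Table~\ref{tab} and the deterministic upper bound for Cup. Conitzer and Sandholm~\cite{CS} study exact winners when each voter is a separate party; see~\cite{PDL} for recent progress. Space bounds for vote streams appear in~\cite{BD,BDW}, including a bound of order $m/\eps^2$ for estimating Maximin scores.

\mypara{Continuous distributed monitoring}
The model is due to Cormode, Muthukrishnan and Yi~\cite{CMY}. Counts, frequencies and ranks were treated by Yi and Zhang~\cite{YZ} deterministically and by Huang, Yi and Zhang~\cite{HYZ} with randomness. For these problems Theorem~\ref{thm:main} recovers the known bounds, with worse logarithmic factors. Sampling is treated in~\cite{CMYZ}, and counting against adaptive adversaries in~\cite{XZH,CSS}. Frequency moments~\cite{WZ,HXZW,WXZ} are not linear statistics and lie outside our scope. The closest general result we know is by Huang and Yi~\cite{HY}, who bound the cost of computing an $\eps$-approximation of a range space in terms of its discrepancy. Their setting is static.

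\mypara{Techniques}
Our protocol combines three known ideas: dyadic blocks of time, as in the rank protocol of~\cite{HYZ}; sampling between synchronizations, as in~\cite{CSS}; and the multilevel estimator of Giles~\cite{Giles}, which~\cite{WXZ} uses for norm estimation. We apply this estimator to a chain of nets of $K$. Our lower bounds repeat a gap-majority problem as in~\cite{HYZ}, and cancel each instance afterwards as in~\cite{FT}. The information bounds in Appendix~\ref{app} are versions of arguments from~\cite{BJKS,Shamir,BGMNW}. Our constructions of majority graphs follow McGarvey~\cite{McG} and Alon~\cite{Alon}.

\section{Preliminaries}

The norm $\|\cdot\|$ is always the maximum norm. The symbols $\tO,\tOm,\tT$ hide factors polylogarithmic in $Qk/\eps$, or in $mk/\eps$ for elections. They never hide a dependence on $n$. The letter $C$ denotes a sufficiently large absolute constant.

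\subsection{Elections and Voting Rules}

There are $m$ candidates. A candidate is a \emph{winner} if some way of breaking ties selects it.

\mypara{Approval-based rules and scoring rules}
In \emph{Approval} a ballot is a set of candidates, and the most approved candidates win. In \emph{$t$-Approval} each ballot has size $t\le m/2$, and \emph{Plurality} is the case $t=1$. For all other rules a ballot is a ranking. \emph{Borda} gives $(m-j)/(m-1)$ points for position $j$, and the highest total wins.

\mypara{Tournament-based rules}
The \emph{margin} $M(a,b)$ is the number of voters preferring $a$ to $b$ minus the number preferring $b$ to $a$. \emph{Copeland} selects a candidate $a$ with the most $b$ such that $M(a,b)>0$. \emph{Cup} plays a knockout tournament of majority contests on a fixed complete binary tree; here we take $m$ to be a power of two. \emph{Ranked Pairs} goes through the ordered pairs by nonincreasing margin and \emph{locks} each pair that closes no cycle with those already locked. This yields a ranking, whose top wins. The \emph{width} of a directed path is its smallest margin. Under \emph{Schulze}, $a$ wins if for every $b$ the widest path from $a$ to $b$ is at least as wide as the widest path from $b$ to $a$.

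\mypara{Round-based rules}
\emph{Bucklin} finds the least $j$ such that some candidate is among the top $j$ of a strict majority of the ballots. Every such candidate wins.

\subsection{The Notion of Approximation}

\begin{definition}[\cite{FT}]
In an election with $n$ voters, a candidate is an \emph{$\eps$-winner} if adding at most $\eps n$ suitable voters makes it a winner.
\end{definition}

A family of linear statistics is a map $\phi:U\to[-1,1]^Q$ on a finite set $U$ of items. In \textsc{Mean-tracking}, the center must hold a vector $\hat\mu$ with $\|\hat\mu-\frac1n\sum_{i\le n}\phi(v_i)\|\le\eps$, where $v_1,\dots,v_n$ are the items so far. We write $K=\conv\phi(U)$, and $\rho$ for the diameter of $K$.

\begin{definition}
Let $d(\delta)$ be the largest $d$ such that the projection of $K$ to some $d$ coordinates contains a cube $\theta+[-\delta,\delta]^d$. Put
\[
\Rand(\eps)=\sup_{\delta\ge\eps}d(\delta)\min\{\delta\sqrt k/\eps,\ \delta^2/\eps^2\},
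\qquad
\Det(\eps)=\sup_{\delta\ge\eps}d(\delta)\,\delta k/\eps .
\]
\end{definition}

Note that $d(\rho/2)\ge1$, and that $d(\delta)=0$ for $\delta>1$.

\subsection{The Model of Computation}

Each item arrives at one of $k\ge2$ sites, and each site has a two-way link to the center. As in~\cite{FT,HYZ}, there are no clocks, and a party sends messages only in reaction to an item or a message. Messages are nonempty bit strings. They are handled one at a time in a fixed order, all before the next item arrives. The center's answer depends only on its coins and its messages.

On each stream and at each time, a randomized protocol must hold a valid answer with probability at least $0.9$. Its \emph{cost} is the largest expected number of bits sent on a stream of at most $n$ items. (The paper~\cite{FT} counts words of $\log n$ bits.) Our lower bounds allow shared randomness. Our protocols use private coins and tolerate an \emph{adaptive adversary}, who chooses each item and its site after seeing all earlier coins and messages.

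\subsection{Useful Results from Geometry and Probability}

The \emph{fat-shattering dimension} of $K$ at scale $\delta$ is the largest number of coordinates admitting thresholds $\theta_i$ such that, for every sign vector $\sigma$, some $z\in K$ has $\sigma_i(z_i-\theta_i)\ge\delta$ on all these coordinates. It equals $d(\delta)$. Indeed, such points show that in every direction $w$ the projection of $K$ reaches $\langle w,\theta\rangle+\delta\|w\|_1$, so by convexity it contains the cube. The converse is clear.

Let $H(\delta)$ be the base-two logarithm of the least size of a set within distance $\delta$ of every point of $K$. We call such a set a \emph{$\delta$-net}.

\begin{fact}[{\cite{ABCH}; see \cite[Theorem 12.8]{AB}}]\label{fact:net}
For $0<\delta\le1$, $H(\delta)=O\big((1+d(\delta/8))\log^2(2Q/\delta)\big)$.
\end{fact}

\begin{fact}[\cite{Freedman}]\label{fact:freedman}
Let a martingale start at $0$, have increments of magnitude at most $b$, and have conditional variances summing to at most $V$. The probability that its magnitude ever reaches $a$ is at most $2\exp(-a^2/(2V+2ab/3))$.
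\end{fact}

\begin{lemma}\label{lem:dim}
Always $d(\delta)\le 2\ln|U|/\delta^2$. Moreover:
\begin{enumerate}
\item If $d(\delta)\le B/\delta$ for all $\delta$, then $\Rand(\eps)\le\frac B\eps\min\{\sqrt k,\frac1\eps\}$ and $\Det(\eps)\le \frac{Bk}\eps$.
\item If $d(\delta)\le\min\{A,B/\delta^2\}$ for all $\delta$, then $\Rand(\eps)\le\min\{\frac{\sqrt{ABk}}\eps,\frac B{\eps^2}\}$ and $\Det(\eps)\le\frac k\eps\min\{\sqrt{AB},\frac B\eps\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $d=d(\delta)$ coordinates carrying a cube, and uniform signs $\sigma_i$ on them. Then $\delta d\le\E\max_{v\in U}\sum_i\sigma_i\phi(v)_i\le\sqrt{2d\ln|U|}$, by the standard bound on a maximum of subgaussian variables. The two items follow by substitution, using $\delta\le1$ in the first and $\delta\min\{A,B/\delta^2\}\le\sqrt{AB}$ in the second.
\end{proof}

\section{Algorithmic Techniques}\label{sec:tech}

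The following is our main result. This section proves its upper bounds, and Section~\ref{sec:lower} proves its lower bounds.

\begin{theorem}\label{thm:main}
Let $\phi$ be any family of linear statistics, let $\eps\le\rho/C$, and let $n\ge(Qk/\eps)^C$.
\begin{enumerate}
\item The optimal randomized cost of \textsc{Mean-tracking} is
\[
\tOm\big((k+\Rand(C\eps))\log n\big)\quad\text{and}\quad\tO\big((k+\Rand(\eps/C))\log n\big).
\]
\item The optimal deterministic cost is $\tOm(\Det(C\eps)\log n)$ and $\tO(\Det(\eps/C)\log n)$.
\end{enumerate}
The upper bounds hold for all $n\ge2$, and against an adaptive adversary.
\end{theorem}

\subsection{Nets}

By adding idle sites we may assume that $k$ is a power of two. Fix $z_0\in K$ and set
\[
\psi(v)=\big((\phi(v)-z_0)/\rho,\ 1\big),\qquad K'=\conv(\psi(U)\cup\{0\}),\qquad\alpha=\eps/(4\rho).
\]
It suffices to track $\sum_i\psi(v_i)$ to within $\alpha n$. The last coordinate then estimates $n$, and dividing by it gives the mean of $(\phi-z_0)/\rho$ to within $2\alpha/(1-\alpha)\le\eps/\rho$.

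Let $\delta_j=2^{-j}$ for $0\le j\le J$, where $\alpha/200<\delta_J\le\alpha/100$. Every point of $K'$ has the form $\lambda\,((u-z_0)/\rho,1)$ with $u\in K$ and $\lambda\in[0,1]$. So a $(\rho\delta_j/2)$-net of $K$ and a grid for $\lambda$ give a $\delta_j$-net of $K'$. For $j=0$ we use the net $\{0\}$. Let $z^{(j)}$ be a point of the $j$th net nearest to $z\in K'$.

By Fact~\ref{fact:net}, the pair $z^{(j-1)},z^{(j)}$ can be named with $\ell_j=\tO(d(\rho\delta_j/16))$ bits. Put $\ell_0=1$ and $r_j=\min\{\delta_j\sqrt k/\alpha,\ \delta_j^2/\alpha^2\}$. For $\delta=\rho\delta_j/16$ we have $\delta\ge\eps/C$, $d(\delta)\ge1$ and $\delta_j/\alpha=64\delta/\eps$. Hence, for all $0\le j\le J$,
\begin{equation}\label{eq:cost}
\ell_jr_j=\tO(\Rand(\eps/C)),\qquad \ell_j\,\delta_jk/\alpha=\tO(\Det(\eps/C)).
\end{equation}

\subsection{Blocks}\label{sec:blocks}

Time is divided into \emph{epochs} with parameters $N=1,2,4,\dots$. In each epoch we choose a power of two $L_0\le N$, and write $N/L_0=2^I$ and $w(L)=\max\{1,L/k\}$. The epoch consists of $2^I$ \emph{base blocks}. During a base block, each site sends a tick after every $w(L_0)$ items that it receives. After $L_0/w(L_0)\le k$ ticks, the center tells all sites that the block has ended. Thus a base block costs $O(k)$ bits, and it contains at least $L_0$ and fewer than $2L_0$ items. It follows that $N/2\le n<4N$ throughout the epoch, once the first item has arrived.

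We use three kinds of \emph{pieces}, each with a nominal length $L$.
\begin{itemize}
\item The \emph{past} consists of all earlier epochs, and has $L=N$.
\item A \emph{level-$i$ block}, for $0\le i<I$, is an aligned run of $2^i$ base blocks, and has $L=2^iL_0$.
\item The \emph{tail} is the unfinished base block, and has $L=L_0$.
\end{itemize}
A piece has fewer than $2L$ items. At any time the stream is the disjoint union of the past, at most one completed block of each level, and the tail. These \emph{current} pieces number at most $I+2$, and their nominal lengths sum to at most $2N$.

When the past or a block is complete, each site cuts its share of it into \emph{chunks} of $w=w(L)$ items, the last of which may be short. In the tail, each item is a chunk and $w=1$. The \emph{vector} of a chunk is $z=\frac1w\sum\psi(v)$, summed over its items. It lies in $K'$, because $0\in K'$. A piece has at most $3L/w$ chunks. So in one epoch the past, each level, and all tails together each have at most $3N/w$ chunks, for their respective $w$.

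\subsection{The Deterministic Protocol}

Let $L_0$ be the largest power of two not exceeding $\max\{1,\alpha N/8\}$. Then $2^I<16/\alpha$, and the tail is empty or has fewer than $\alpha N/4$ items. We ignore the tail. For any other piece, let $j$ be least such that
\[
\delta_j\le\frac{\alpha}{100}\max\Big\{1,\frac{N}{(I+1)L}\Big\}.
\]
The sites send $z^{(j)}$ for every chunk. The center adds up $wz^{(j)}$ over the chunks of the current pieces.

A piece contributes error at most $3L\delta_j$, and these errors sum to at most $\frac{3\alpha}{100}(2N+N)<\alpha N/4$. Together with the tail, the error is at most $\alpha N/2\le\alpha n$.

By the minimality of $j$, the past and each level send at most $3kN/L\le600(I+1)\delta_jk/\alpha$ net points per epoch. Synchronization costs $O(k/\alpha)$ bits. By~\eqref{eq:cost} an epoch costs $\tO(\Det(\eps/C))$ bits, and there are $O(\log n)$ epochs.

\subsection{The Randomized Protocol}

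Let $L_0$ be the largest power of two not exceeding $\min\{N,\max\{k,\alpha\sqrt kN\}\}$. Then $2^I\le2\max\{1,1/(\alpha\sqrt k)\}$, so synchronization costs $O(k+r_0)$ bits per epoch. Let $\eta=0.01$ and $\Lambda=C\log^4(1/\alpha)\log(Q/(\alpha\eta))$.

A chunk with vector $z$ is reported as follows. Independently for each $1\le j\le J$, with probability
\[
p_j=\min\Big\{1,\ \Lambda\Big(\frac{wL\delta_j^2}{(\alpha N)^2}+\frac{w\delta_j}{\alpha N}\Big)\Big\},
\]
the site sends $z^{(j-1)}$ and $z^{(j)}$, along with $j$ and the kind and level of the piece. The center then adds $w(z^{(j)}-z^{(j-1)})/p_j$ to its estimate for that piece. Chunks of the tail are reported on arrival, and all other chunks when their piece is complete. The center's estimate is the sum of its estimates for the current pieces.

\mypara{Accuracy}
The expected contribution of a chunk telescopes to $wz^{(J)}$. Replacing every $z$ by $z^{(J)}$ in the current pieces causes error at most $6N\delta_J\le\alpha N/4$.

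Now fix a piece, a scale $j$ and a coordinate, and consider the actual contributions minus their expectations. Every chunk is determined before its coins are tossed, so these deviations form a martingale, even against an adaptive adversary. If $p_j=1$ the martingale vanishes. Otherwise, since $\|z^{(j)}-z^{(j-1)}\|\le3\delta_j$, its increments and its total conditional variance are at most
\[
\frac{3w\delta_j}{p_j}\le\frac{3\alpha N}\Lambda
\qquad\text{and}\qquad
\frac{3L}w\cdot\frac{9w^2\delta_j^2}{p_j}\le\frac{27(\alpha N)^2}{\Lambda}.
\]
We have $I,J=O(\log(1/\alpha))$, and an epoch has $O(1/\alpha)$ pieces. By Fact~\ref{fact:freedman} and a union bound, with probability at least $1-\eta$ all martingales of the epoch stay below $\alpha N/(4(I+2)J)$ in magnitude. The error is then at most $\alpha N/2\le\alpha n$ \emph{throughout the epoch}. A fixed time $n$ can lie in only three epochs, so the failure probability is at most $3\eta$.

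\mypara{Communication}
Consider the past, one level, or the tails of an epoch. The expected number of reports at scale $j$ is at most
\[
\frac{3N}wp_j\le3\Lambda\Big(\min\Big\{\frac Nw,\ \frac{L\delta_j^2}{\alpha^2N}\Big\}+\frac{\delta_j}\alpha\Big).
\]
Here $\delta_j/\alpha\le200r_j$. We claim that the minimum is at most $r_j$. It is at most $\delta_j^2/\alpha^2$, since $L\le N$. If $w\ge L/k$, it is at most the geometric mean of its two terms, which is at most $\delta_j\sqrt k/\alpha$. The only other case is a tail with $L_0>k$. There $L_0\le\alpha\sqrt kN$, so the second term is at most $\delta_j^2\sqrt k/\alpha\le\delta_j\sqrt k/\alpha$.

Summing over scales and levels and using~\eqref{eq:cost}, an epoch costs $\tO(k+\Rand(\eps/C))$ bits in expectation. This completes the proof of the upper bounds in Theorem~\ref{thm:main}.

\begin{remark}
Taking $\eta=0.01/(2+\log N)^2$ makes the protocol correct at all times simultaneously with probability at least $0.9$. This costs an extra factor $O(\log\log n)$.
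\end{remark}

\section{Communication-efficient Protocols}\label{sec:protocols}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
\textbf{Voting rule}&\textbf{Randomized}&\textbf{Deterministic}\\\hline
Plurality, $t$-Approval&$k+\frac t\eps\min\{\sqrt k,\frac1\eps\}$&$\frac{tk}\eps$\\
Approval, Borda, Bucklin&$k+\frac m\eps\min\{\sqrt k,\frac1\eps\}$&$\frac{mk}\eps$\\
Cup&$k+\frac m\eps\min\{k^{2/3},\sqrt{mk},\frac1\eps\}$&$\frac{mk}\eps$\\
Copeland, Ranked Pairs, Schulze&$k+\frac m\eps\min\{\sqrt{mk},\frac1\eps\}$&$\frac{mk}\eps\min\{\sqrt m,\frac1\eps\}$\\\hline
\end{tabular}
\caption{Bits per doubling of the electorate. Every entry is tight up to polylogarithmic factors.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:voting}
Let $m\ge10$, $\eps\le1/C$ and $n\ge(mk/\eps)^C$. For each rule in Table~\ref{tab}, the optimal cost of tracking an $\eps$-winner is $\tT(X\log n)$, where $X$ is the corresponding entry.
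\end{theorem}

Here we prove the upper bounds. The first $\lceil4/\eps\rceil$ ballots are forwarded to the center in full, which is within the stated costs. So assume $\eps n\ge4$, and let $h$ be an even integer in $[\eps n/2,\eps n]$. We apply Theorem~\ref{thm:main} with accuracy $\eps/20$. Then the total of each statistic is within $h/10$ of the corresponding entry of $n\hat\mu$. For each rule we bound $d(\delta)$, choose a candidate $\hat c$, and exhibit $h$ voters that make $\hat c$ win.

A \emph{balanced pair} consists of two ballots that put $\hat c$ first and rank the other candidates in opposite orders. The added voters below are those of~\cite{FT} for the rules treated there.

\subsection{Approval-based Rules and Scoring Rules}

The statistics are the scores. For Approval and Borda, $d(\delta)\le m\le m/\delta$. For $t$-Approval the coordinates are nonnegative and sum to $t$, so the top corner of a cube shows that $2\delta\,d(\delta)\le t$. Lemma~\ref{lem:dim} gives the costs.

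Let $\hat c$ have the highest estimated score. It trails every candidate by at most $h/5$, and $h$ new voters let it gain $h/2$ on all of them. For Approval, they approve only $\hat c$. For $t$-Approval, they approve $\hat c$ and spread their other approvals cyclically over the rest. For Borda, they form balanced pairs.

\subsection{Tournament-Based Rules}

Let $\phi(v)_{a,b}$ be $1$ if $v$ prefers $a$ to $b$, and $-1$ otherwise. We may take $\hat\mu$ to be antisymmetric. Since $|U|=m!$, we have $d(\delta)\le\min\{m^2,\ 2m\ln m/\delta^2\}$. Lemma~\ref{lem:dim} now gives the last row of Table~\ref{tab}.

Suppose that we add $h$ copies of a ranking $\pi$. Call a pair \emph{forward} if it agrees with $\pi$, and \emph{backward} otherwise. The new margins $M'$ satisfy
\begin{equation}\label{eq:shift}
M'(a,b)>n\hat\mu(a,b)\ \text{ for forward pairs},\qquad M'(a,b)<n\hat\mu(a,b)\ \text{ for backward pairs}.
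\end{equation}

\mypara{Copeland}
Let $\hat c$ maximize the number of candidates $b$ with $\hat\mu(\hat c,b)\ge-\eps/20$. For every candidate, this number is at least its true score. After $h/2$ balanced pairs are added, $\hat c$ beats all of these $b$, and no other candidate gains a win.

\mypara{Ranked Pairs}
Let $\pi$ be the ranking produced from $\hat\mu$, and add $h$ copies of it. Each backward pair $(b,a)$ was rejected because of a forward path from $a$ to $b$ whose pairs have estimates at least $\hat\mu(b,a)$ (compare~\cite{ZT}). By~\eqref{eq:shift}, these pairs now come strictly before $(b,a)$. By induction, exactly the forward pairs are locked, so the top of $\pi$ wins.

\mypara{Schulze}
Let $\hat c$ be a winner for $\hat\mu$. Let $f(b)$ be the largest width, under $\hat\mu$, of a path from $b$ to $\hat c$, with $f(\hat c)=\infty$. Every $b\ne\hat c$ is reached from $\hat c$ by a path of width at least $f(b)$, and all candidates on this path have $f\ge f(b)$.

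Let $\pi$ list the candidates by decreasing $f$. Order those with $f=\lambda$ by their distance from $\{f>\lambda\}$, along pairs of estimate at least $\lambda$ inside $\{f\ge\lambda\}$. By induction, every $b\neq\hat c$ has a \emph{forward} path from $\hat c$ of width at least $f(b)$. Once $h$ copies of $\pi$ are added, this path has width above $nf(b)$.

On the other hand, any path from $b$ to $\hat c$ contains a pair $(u,u')$ with $f(u)\le f(b)<f(u')$. This pair is backward. Also $\hat\mu(u,u')\le f(b)$, since otherwise $f(u)>f(b)$. So its new margin is below $nf(b)$, and $\hat c$ wins.

\mypara{Cup}
Suppose that the center simulates the tournament using margins that are correct to within less than $h$. The simulated results form an acyclic graph. Adding $h$ voters who rank the candidates in a topological order of this graph makes all the results true. So the bounds of the last row also hold for Cup.

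A second protocol tracks fewer pairs. Fix a power of two $r\le m$, and track only the pairs inside the subtrees with $r$ leaves. These are at most $mr$ statistics, so by Lemma~\ref{lem:dim} they cost $\tO(k+m\sqrt{rk}/\eps)$ bits per doubling.

In parallel, run the synchronization of the deterministic protocol with $\alpha=\eps/20$. At the end of each base block, simulate the tournament. For each of the $m/r-1$ matches above the subtrees, ask every site for its local margin, rounded to a multiple of $\eps N/(100k)$. This costs $\tO(mk/(r\eps))$ bits per doubling. At most $\eps n/40$ voters have arrived since the last simulation, so its margins are accurate enough.

With $r=1$ this is the deterministic protocol of~\cite{FT}, of cost $\tO(mk/\eps)$. If $k\le m^3$, taking $r=\Theta(k^{1/3})$ gives $\tO(mk^{2/3}/\eps)$. If $k>m^3$, then $\sqrt{mk}<k^{2/3}$ and the first protocol suffices.

\begin{remark}\label{rem:more}
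The upper bounds of the last row also hold for Maximin, which maximizes $\min_bM(a,b)$, and for Kemeny, which selects the top of a ranking maximizing the sum of its forward margins. For Maximin, take the winner for $\hat\mu$ and add balanced pairs. For Kemeny, add copies of an optimal ranking for $\hat\mu$; by~\eqref{eq:shift} it becomes optimal for $M'$.
\end{remark}

\subsection{Round-based Rules}

For Bucklin, the statistic $(c,j)$ indicates that $c$ is among the top $j$. For fixed $c$ these coordinates are nondecreasing in $j$. Hence the sides of a cube in these coordinates are subintervals of $[0,1]$ with disjoint interiors. This gives $d(\delta)\le m/(2\delta)$, and Lemma~\ref{lem:dim} applies.

Let $j^*$ be least such that some $\hat c$ has $\hat\mu(\hat c,j^*)\ge1/2-\eps/20$. By averaging, $j^*\le\lceil m/2\rceil$. Add $h/2$ balanced pairs. Then $\hat c$ is among the top $j^*$ of at least $n/2+4h/5>(n+h)/2$ ballots. For $j<j^*$, any other candidate was among the top $j$ of fewer than $n/2$ ballots, and each pair adds at most one. So $\hat c$ wins.

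\section{Lower Bounds}\label{sec:lower}

Apart from the additive term $k$, all our lower bounds come from one reduction. We describe it first, and then apply it to linear statistics and to each voting rule.

\subsection{A General Reduction}

The next definition hides $d$ numbers in the stream. Each of $T$ cheap \emph{probes} reveals whether one of a certain set of these numbers is positive.

\begin{definition}\label{def:emb}
A \emph{$(d,\delta,T)$-embedding} for a tracking problem with accuracy $\eps$ consists of statistics $\phi:U\to[-1,1]^Q$ with $Q\ge d$, a point $z\in K$, vectors $e_1,\dots,e_d,p_1,\dots,p_T\in\mathbb R^Q$, and a set $\mathcal O$ of answers, with two properties.
\begin{enumerate}
\item[(E1)] $z+\delta\sum_ix_ie_i\in K$ for all $x\in[-1,1]^d$, and $z\pm p_\tau/8\in K$ for all $\tau$.
\item[(E2)] Every $i$ has an index $\tau(i)$ such that the following holds. Suppose that a stream of $n$ items satisfies
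\begin{equation}\label{eq:type}
\Big\|\sum_v(\phi(v)-z)-\sum_iy_ie_i-gp_\tau\Big\|\le g/20,
\end{equation}
where $g\ge50\eps n$ and $\|y\|\le\delta n$. If all $y_i\le-g$ (the \emph{low} case), then every valid answer lies in $\mathcal O$. If $y_i\ge g$ and $\tau=\tau(i)$ for some $i$ (the \emph{high} case), then no valid answer lies in $\mathcal O$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:emb}
Suppose that a problem has a $(d,\delta,T)$-embedding with $C\eps\le\delta\le1$ and $1\le T\le1/(C\eps)$. Let $n\ge(Qk/\eps)^C$ and $\kappa=\min\{k,\delta^2/\eps^2\}$. Then its randomized and deterministic costs are, respectively,
\[
\tOm\Big(\frac{d\kappa\log n}{\eps(\sqrt\kappa/\delta+T)}\Big)
\qquad\text{and}\qquad
\tOm\Big(\frac{dk\log n}{\eps(1/\delta+T)}\Big).
\]
\end{theorem}

The proof uses a static problem, a relative of the No Strict Majority problem of~\cite{FT}. In \textsc{Gap}$(k',d,\gamma)$, player $j\le k'$ holds $x_j\in[-1,1]^d$, and $s=\frac1{k'}\sum_jx_j$. The input is \emph{low} if $\max_is_i\le-\gamma$, and \emph{high} if $\max_is_i\ge\gamma$.

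A \emph{partition protocol} has coins $\omega$ and, for each $\omega$, a map from inputs to transcripts $\Pi$ whose fibers are product sets. It decides low or high from $(\omega,\Pi)$, and errs with probability at most $0.1$ on each low or high input. The following lemma is proved in Appendix~\ref{app}. In it $\mathsf H$ denotes Shannon entropy.

\begin{lemma}\label{lem:gap}
In each case below there is a finitely supported input distribution under which every partition protocol has $\mathsf H(\Pi\mid\omega)$ at least
\begin{enumerate}
\item[(a)] $\Omega(dk')$, if the protocol uses no coins, $k'$ is even and $\gamma=1/16$;
\item[(b)] $\Omega(d)$, if $k'=2$ and $\gamma=1/16$;
\item[(c)] $\Omega(d/\gamma^2)$, if $\gamma\le1/16$ and $k'\gamma^2\ge\ln(100d)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
Fix $k'\le k$ and $\gamma\ge400\eps/\delta$, to be chosen at the end.

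\emph{Batches.} By Carath\'eodory's theorem, each $u\in K$ is a convex combination $\sum_v\lambda_v\phi(v)$ of at most $Q+1$ items. The \emph{batch} $(W,u)$ consists of $\lfloor\lambda_vW\rfloor$ copies of each such $v$. It has between $W-Q-1$ and $W$ items. It changes $\sum_v(\phi(v)-z)$ by $W(u-z)$, up to a rounding error of $2(Q+1)$.

\emph{Phases.} The stream opens with the batch $(n_1,z)$, where $n_1$ is a large constant times $Qk/\eps^3$, and continues in phases. Consider a phase that starts after $n_0$ items. Put $g=100\eps n_0$ and $L=g/(\delta\gamma)$. Given an input $x$ of \textsc{Gap}, the phase has three steps.
\begin{enumerate}
\item For $j=1,\dots,k'$, site $j$ receives $(L/k',\ z+\delta\sum_ix_{ji}e_i)$.
\item For $\tau=1,\dots,T$, site $1$ receives $(8g,\ z+p_\tau/8)$, we record the center's answer, and site $1$ receives $(8g,\ z-p_\tau/8)$.
\item For $j=1,\dots,k'$, site $j$ receives $(L/k',\ z-\delta\sum_ix_{ji}e_i)$.
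\end{enumerate}
The phase adds at least $\eps n_0$ and at most $\lambda n_0$ items, where $\lambda=200\eps/(\delta\gamma)+1600\eps T\le1$. So $\Omega(\log n/\lambda)$ phases fit into $n$ items.

Up to rounding, every completed phase leaves $\sum_v(\phi(v)-z)$ unchanged. There were $O(n_0/(\eps n_1))$ earlier phases, and each phase has $O(k/\eps)$ batches. By the choice of $n_1$, all rounding errors so far total at most $g/20$. Thus at the $\tau$th recorded answer,~\eqref{eq:type} holds with $y=\delta Ls=gs/\gamma$. The current number of items lies in $[n_0,2n_0]$, so the conditions on $g$ and $y$ hold as well. By (E2), if $x$ is low then all valid answers at all probes lie in $\mathcal O$. If $x$ is high, then at some probe no valid answer does.

\emph{A partition protocol.} Fix the stream before the phase. Run $b=O(\log 2T)$ independent copies of the tracking protocol on this stream followed by the phase, and let $\omega$ comprise all their coins. Declare $x$ high if, at some probe, most copies answer outside $\mathcal O$. The error probability is at most $0.1$.

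Let $\Pi$ list the bits sent in steps 1 and 2. Label each bit with its copy, site, direction and batch, with whether it starts a message, and with whether that message was triggered by an item. There are $A=\mathrm{poly}(k,T)$ labeled symbols. Given $\omega$, the center's behavior and its answers are determined by $\Pi$. Whether site $j$ behaves in accordance with a given $\Pi$ depends on $x_j$ alone. This is because the labels show which messages reach it before or after each of its batches, while during its own batches it starts every exchange itself. Hence the fibers of $\Pi$ are product sets.

Let $B$ be the largest expected cost of the phase for one copy, over the finitely many inputs of Lemma~\ref{lem:gap}. For any $\zeta\in(0,1)$ we have $\sum_\Pi(\zeta/A)^{|\Pi|}\le1/(1-\zeta)$. Gibbs' inequality therefore gives
\[
\mathsf H(\Pi\mid\omega)\le bB\log(A/\zeta)+\log\frac1{1-\zeta}.
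\]
For a small constant $\zeta$, the last term is at most half of the bound in Lemma~\ref{lem:gap}. So $B$ is at least that bound, up to a polylogarithmic factor. We extend the stream using an input that attains $B$, and repeat. This defines one fixed stream on which every phase is expensive.

\emph{Parameters.} For deterministic protocols, use case (a) with $k'=2\lfloor k/2\rfloor$. For randomized protocols, let $\gamma^*=\max\{400\eps/\delta,\sqrt{\ln(100d)/k}\}$. If $\gamma^*\le1/16$, use case (c) with $k'=k$ and $\gamma=\gamma^*$. Otherwise $k=O(\log2d)$, and we use case (b). In both randomized cases $\tOm(\kappa)\le1/\gamma^2\le O(\kappa)$. Multiplying the cost of a phase by $\Omega(\log n/\lambda)$ proves the theorem.
\end{proof}

The additive term $k$ comes from an argument of~\cite{FT}, which we repeat in the form we need.

\begin{lemma}\label{lem:k}
Suppose that there are items $u,u'$ with the following property. Among streams consisting of these two items, no answer is valid both for a stream with at least $90\%$ copies of $u$ and for one with at least $90\%$ copies of $u'$. Then for $n\ge k^C$ the randomized cost is $\Omega(k\log n/\log k)$.
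\end{lemma}
\begin{proof}
Start with one copy of $u$. In a phase that starts after $n_0$ items, give each site $9n_0$ copies of the item that is currently in the minority. There are $\Omega(\log n/\log k)$ phases.

Had site $j$ alone received these copies, the center's answer would have had to change with probability at least $0.8$. So with probability at least $0.8$, site $j$ speaks during the phase unless it is spoken to first. Each phase therefore has at least $0.8k$ messages in expectation.
\end{proof}

\subsection{Lower Bounds for \textsc{Mean-tracking}}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Fix $\delta\ge C\eps$ with $d=d(\delta)\ge1$, and restrict $\phi$ to $d$ coordinates that carry a cube with center $\theta$. Let $z=\theta$, let the $e_i$ be the unit vectors, and let $T=1$ and $p_1=0$. Let $\mathcal O$ consist of the estimates with $\hat\mu_i<\theta_i$ for all $i$. Under~\eqref{eq:type}, a valid estimate has $|n(\hat\mu_i-\theta_i)-y_i|\le g/20+\eps n<g$. So this is an embedding.

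Theorem~\ref{thm:emb} gives $\tOm(d\delta\sqrt\kappa\,\eps^{-1}\log n)$ and $\tOm(d\delta k\,\eps^{-1}\log n)$. These are the terms for $\delta$ in $\Rand$ and $\Det$. Finally, apply Lemma~\ref{lem:k} to two items with $\|\phi(u)-\phi(u')\|=\rho$. The means in question differ by at least $0.8\rho>2\eps$.
\end{proof}

\subsection{Lower Bounds for Voting Rules}

We now prove the lower bounds in Theorem~\ref{thm:voting}. Lemma~\ref{lem:k} applies to every rule. For approval ballots, take two disjoint sets of size $t$. For rankings, take a ranking and its reverse. An $\eps$-winner is then in the top half of the dominant ranking under Borda, and is its first candidate under the other rules.

It remains to give embeddings. Adding $\eps n$ voters changes the left side of~\eqref{eq:type} by at most $2\eps n\le g/25$. So it suffices to check (E2) for \emph{exact} winners, with tolerance $g/10$ in place of $g/20$. In both cases of (E2) we also have $g\le\|y\|\le\delta n$.

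\subsubsection{Scoring rules and Bucklin}

In these embeddings $T=1$, $p_1=0$, $\mathcal O=\{c_0\}$, and $\delta$ is a constant. We obtain $d=\Omega(t)$ for $t$-Approval and $d=\Omega(m)$ otherwise. Theorem~\ref{thm:emb} then gives the first two rows of Table~\ref{tab}.

\mypara{$t$-Approval and Approval}
Let $S=\{c_0,\dots,c_d\}$ with $d=2t-1$. The statistics are the scores. Take $z=\frac12\mathbf 1_S$, $e_i=\mathbf 1_{\{c_i\}}-\mathbf 1_S/|S|$ and $\delta=1/4$. The points in (E1) lie in $[0,1]^S$ and have sum $t$, so they are mixtures of $t$-subsets of $S$.

The score of $c_i$ minus that of $c_0$ is $y_i\pm g/5$. Candidates outside $S$ score at most $g/10$, while some member of $S$ scores at least $n/2-g/10$. So $c_0$ is the only winner in the low case, and it loses in the high case. For Approval, use $t=\lfloor m/2\rfloor$.

\mypara{Borda}
Use the same vectors, with $S$ the set of all candidates and $\delta=1/8$. By Rado's theorem~\cite{Rado}, $K$ consists of the vectors of sum $m/2$ in which any $j$ entries sum to at most $\frac j2+\frac{j(m-j)}{2(m-1)}$. The points in (E1) have sum $m/2$ and entries in $[1/4,3/4]$. So any $j$ entries sum to at most $\frac j2+\frac14\min\{j,m-j\}$, which is small enough. Property (E2) holds as before.

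\mypara{Bucklin}
Let $d=\lfloor(m-1)/3\rfloor$, and name candidates $c_0$ and $a_i,b_i,b_i'$ for $i\le d$. The statistics indicate membership in the top $d$ and in the top $d+1$. For $x\in[-1,1]^d$, consider a random ballot with $c_0$ in position $d+1$. Position $i\le d$ holds $a_i$ with probability $\frac12+\frac{x_i}4$, and otherwise holds $b_i$ or $b_i'$ with equal probability. The expected statistics are affine in $x$, which defines $z$ and the $e_i$, with $\delta=1/4$.

Up to an error of $g/10\le n/40$, in rounds $d$ and $d+1$ the count of $a_i$ is $n/2+y_i$, and the counts of $b_i,b_i'$ are at most $3n/8$. The count of $c_0$ is $0$ in round $d$ and $n$ in round $d+1$. All other counts are $0$. In the low case $c_0$ alone wins, in round $d+1$. In the high case the election ends by round $d$, and $c_0$ loses.

\subsubsection{Tournament-based rules}

We use the pairwise statistics and $z=0$. Reversing ballots shows that $K=-K$. For disjoint sets $X,Y$, let $[X\to Y]$ be the antisymmetric matrix that is $1$ on $X\times Y$, $-1$ on $Y\times X$, and $0$ elsewhere. For a ranking $\pi$ of a subset of the candidates, let $\langle\pi\rangle$ be the $\pm1$ matrix of $\pi$ on this subset, and $0$ elsewhere.

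\begin{lemma}\label{lem:graphs}
Let $A_1,B_1,\dots,A_G,B_G$ be disjoint sets. Then $K$ contains every $\langle\pi\rangle$, and it contains $\sum_i[A_i\to B_i]$. If all $|B_i|=r$, then $K$ also contains every antisymmetric matrix that is supported on the pairs between $A_i$ and $B_i$, $i\le G$, and has entries of magnitude at most $1/(4\sqrt r)$.
\end{lemma}
\begin{proof}
Let $Z$ list the unused candidates, and let a bar denote reversal. The ballots $\pi Z$ and $\bar Z\pi$ average to $\langle\pi\rangle$. The ballots $A_1B_1\cdots A_GB_GZ$ and $\bar Z\bar A_G\bar B_G\cdots\bar A_1\bar B_1$ average to $\sum_i[A_i\to B_i]$.

Now give each candidate $c$ a sign $\sigma_c$, splitting each set into a positive and a negative part. By the previous paragraph, $K$ contains both
\[
\sum_i\big([A_i^+\to B_i^+]+[A_i^-\to B_i^-]\big)\quad\text{and}\quad\sum_i\big([B_i^-\to A_i^+]+[B_i^+\to A_i^-]\big).
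\]
Their average has entries $\sigma_a\sigma_b/2$ on each $A_i\times B_i$.

Fix target signs $X_{ab}$. Choose the $\sigma_b$ uniformly at random. For $a\in A_i$, let $\sigma_a$ be the sign of $\sum_{b\in B_i}X_{ab}\sigma_b$, with ties broken at random. By symmetry, $\E[\sigma_a\sigma_b]=X_{ab}\,\E|S|/r$, where $S$ is a sum of $r$ uniform signs. H\"older's inequality gives $\E|S|\ge(\E S^2)^{3/2}/(\E S^4)^{1/2}\ge\sqrt{r/3}$. So $K$ contains all vertices of a cube of half-side at least $1/(2\sqrt{3r})$, and hence the whole cube.
\end{proof}

Each probe below is a combination of matrices from Lemma~\ref{lem:graphs} whose coefficients have total magnitude at most $8$. So it satisfies (E1).

For the next three rules, let $q=\lfloor m/5\rfloor$ and $r=\min\{\lfloor q/2\rfloor,\lfloor(8C\eps)^{-2}\rfloor\}$, where $C$ is the constant of Theorem~\ref{thm:emb}. We construct $(qr,\ 1/(4\sqrt{2r}),\ 1)$-embeddings. Theorem~\ref{thm:emb} then gives $\tOm(\frac m\eps\min\{\sqrt{rk},\frac1\eps\}\log n)$ and $\tOm(\frac{mk}\eps\sqrt r\log n)$. Since $r=\Theta(\min\{m,\eps^{-2}\})$, this is the last row of Table~\ref{tab}.

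\mypara{Copeland}
Split the candidates into $A=\{a_1,\dots,a_q\}$, $D=\{d_1,\dots,d_q\}$, a set $B$ made of $r$ pairs, and a set $F$ of the remaining $f\ge2q$ candidates. The vectors $e_i$ are the matrices $[\{a\}\to\{b,b'\}]$, for $a\in A$ and each pair $\{b,b'\}$ of $B$. Let $\mathcal O=D$ and
\[
p_1=\langle d_qa_q\cdots d_1a_1\rangle+2\langle a_1\cdots a_q\rangle+2\langle d_1\cdots d_q\rangle+[A\cup D\to F]+[F\to B]+[B\to D].
\]
All nonzero entries of $p_1$ are $\pm1$, so they decide their contests. Within $A$ and within $D$ the smaller index wins, and $a_i$ beats $d_j$ exactly when $j<i$.

Thus each $d_j$ has score $q+f$. Each $a_i$ has score $q+f-1$ plus its number of wins against $B$. Members of $B$ score at most $2q+2r-1<q+f$, and members of $F$ at most $f-1+2r<q+f$. In the low case $A$ has no wins against $B$, so the winners are $D$. In the high case some $a_i$ beats both members of a pair, so no member of $D$ wins.

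\mypara{Ranked Pairs and Schulze}
Split the candidates into a set $A$ of size $q$, a set $B$ of size $r$, three candidates $c,u,w$, and the rest $F$. The vectors $e_i$ are the matrices $[a\to b]$ for $a\in A$ and $b\in B$. Let $\mathcal O$ contain all candidates except $c$, and let
\[
p_1=[c\to A]+[B\to u]+\tfrac34[u\to w]+\tfrac34[w\to B]+\tfrac12[u\to c]+\tfrac14[c\to B\cup\{w\}\cup F].
\]
Margins are within $0.1g$ of their nominal values, and $(u,c)$ is the only pair of positive margin that enters $c$.

In the low case, pairs of margin at least $0.4g$ lead from $c$ only to $A$, and no such pair leaves $A$. Since $M(u,c)\ge0.4g$, Ranked Pairs locks $(u,c)$, and under Schulze $u$ defeats $c$. So $c$ is not a winner.

In the high case, some $(a,b)\in A\times B$ has margin at least $0.9g$. Ranked Pairs first handles the pairs of margin at least $0.9g$. These are the pairs from $c$ to $A$, those from $B$ to $u$, and some pairs between $A$ and $B$. The first two kinds are all locked. Either $(a,b)$ is locked, or there is a locked path from $b$ to $a$. Such a path is not the single pair $(b,a)$, so it contains a pair from $A$ to $B$. Either way $c$ reaches $u$, and $(u,c)$ is rejected. Then all other pairs leaving $c$ are locked before their reverses are considered. So $c$ is the only winner.

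For Schulze, the paths $c\to A$ and $c\to a\to b\to u\to w\to B$ have width at least $0.65g$, while every path into $c$ has width at most $0.6g$. Also $c$ beats each member of $F$ by at least $0.15g$, and every pair leaving a member of $F$ has margin at most $0.1g$. Again $c$ is the only winner.

\mypara{Cup}
Here we use many probes. Fix a power of two $r\le m/2$. Group the subtrees with $r$ leaves into sibling pairs, with leaf sets $A_i=\{a_{i1},\dots,a_{ir}\}$ and $B_i=\{b_{i1},\dots,b_{ir}\}$. Let $A=\bigcup_iA_i$, $B=\bigcup_iB_i$ and $\mathcal O=B$. The vectors $e$ are the matrices $[a_{ij}\to b_{il}]$. For each $j,l\le r$ there is a probe
\[
p_{jl}=\sum_i\big([a_{ij}\to A_i\setminus\{a_{ij}\}]+[b_{il}\to B_i\setminus\{b_{il}\}]\big)+[A\to B]-\sum_i[A_i\to B_i].
\]
Under this probe $a_{ij}$ and $b_{il}$ win their subtrees and meet each other. In all later matches, a member of $A$ beats a member of $B$. So the winner lies in $A$ exactly when some $a_{ij}$ beats $b_{il}$. This is an $(mr/2,\ 1/(4\sqrt r),\ r^2)$-embedding.

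Taking $r=1$ gives the deterministic bound. For the randomized bound, let $r$ be the largest power of two not exceeding $\min\{m/2,k^{1/3},(C\eps)^{-1/2}\}$. Then $\kappa=\min\{k,1/(16r\eps^2)\}\ge r^3$, so $T\le\sqrt\kappa/\delta$. Theorem~\ref{thm:emb} gives $\tOm(\frac m\eps\min\{\sqrt{rk},\frac1\eps\}\log n)$. In the three cases for $r$, the quantity $\sqrt{rk}$ is $\Omega(\sqrt{mk})$, $\Omega(k^{2/3})$ and at least $r^2=\Omega(1/\eps)$, respectively. This completes the proof of Theorem~\ref{thm:voting}.

\section{Discussion and Outlook}\label{sec:discussion}

Theorem~\ref{thm:main} turns the tracking of linear statistics into a question about the geometry of $K$. It also shows that, at the precision of the theorem, an adaptive adversary costs nothing extra for any such family. We close with one application outside voting, and with some open problems.

\subsection{Beyond Elections}

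\begin{corollary}
Fix $q\ge2$, let $a=2q/(q+1)$, and let $k\le1/\eps^2$ with $\eps$ sufficiently small. Consider tracking the fraction of the items in every halfspace, over a universe of $\mathrm{poly}(1/\eps)$ points in $\mathbb R^q$. For the worst universe and $n\ge\mathrm{poly}(1/\eps)$, the randomized cost is $\tT(k^{1/(q+1)}\eps^{-a}\log n)$ and the deterministic cost is $\tT(k\eps^{-a}\log n)$.
\end{corollary}

The exponents come from discrepancy, as in the static setting of~\cite{HY}.

\begin{proof}
Every set of $N$ points has halfspace discrepancy $O(N^{1-1/a})$, and consequently every distribution on points has a $\delta$-approximation of size $O(\delta^{-a})$~\cite{Mat}. The vertices of a cube of side $2\delta$ need distinct points of a $(\delta/2)$-net, so $d(\delta)\le H(\delta/2)=\tO(\delta^{-a})$. Since $1<a<2$, the resulting bounds on $\Rand$ and $\Det$ are largest at $\delta=\Theta(\eps\sqrt k)$ and $\delta=\Theta(\eps)$. This gives the upper bounds.

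For the lower bounds, let $U$ be a set of $N$ points with discrepancy at least $cN^{1-1/a}$, for a constant $c>0$~\cite{Alex}. Put $\delta=cN^{-1/a}/20$. Consider any $P\subseteq U$ with $|P|\ge\max\{3H(\delta),C\}$. It has at least $2^{|P|}/(|P|+1)$ subsets of size $\lfloor|P|/2\rfloor$, while a Hamming ball of radius $|P|/10$ contains at most $2^{0.47|P|}$ subsets. So two of these subsets differ in more than $|P|/10$ points and have means within $\delta$ of the same net point. Their difference colors a tenth of $P$ with discrepancy at most $\delta|P|$.

Repeat this on the uncolored points as long as possible, and color the rest using~\cite{Mat}. We get $cN^{1-1/a}\le10\delta N+O((1+H(\delta))^{1-1/a})$. Hence $H(\delta)=\Omega(N)$ for large $N$, and $d(\delta/8)=\tOm(\delta^{-a})$ by Fact~\ref{fact:net}. Now choose $N$ so that $\delta$ is a large constant times $\eps\sqrt k$, or times $\eps$, and apply Theorem~\ref{thm:main}. If $\eps\sqrt k=\Omega(1)$, the randomized bound is just the additive term $k$.
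\end{proof}

\subsection{Future Directions}

\mypara{More rules}
We have not determined the randomized cost of the two remaining rules of~\cite{FT}, Condorcet and Plurality with run-off. For Maximin and Kemeny we proved only the upper bounds of Remark~\ref{rem:more}. Cup shows that a rule can be polynomially cheaper than the full family of statistics that defines it.

\mypara{Logarithmic factors and other norms}
Our bounds lose factors polylogarithmic in $Q$. They therefore say little about norms that need exponentially many linear tests, such as $\ell_1$ or the spectral norm. Is there a similar formula for every norm?

\mypara{Computation}
We bounded only communication, and the nets in Section~\ref{sec:tech} can be exponentially large. It would be useful to attain Table~\ref{tab} with polynomial time and small space at the sites.

\appendix
\section{Communication Lower Bounds for \textsc{Gap}}\label{app}

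\begin{proof}[Proof of Lemma~\ref{lem:gap}]
\textbf{(a)} Let $x_{ji}=(\sigma_{ji}-\frac14)/2$, where $\sigma$ is uniform among the $k'\times d$ sign matrices whose columns all sum to zero. These inputs are low. An input of the same form in which some column has at least $3k'/4$ plus signs is high.

Consider a fiber that contains a low input. It is a product set containing no high input. So in each column, fewer than $3k'/4$ players can have a plus sign within the fiber. A uniformly random half of the players lies inside a given set of this size with probability at most $(3/4)^{k'/2}$. Every transcript therefore has probability at most $(3/4)^{k'd/2}$, and $\mathsf H(\Pi)=\Omega(k'd)$.

\medskip\noindent\textbf{(b)} This is the disjointness argument of~\cite{BJKS}. Let $x_{ji}=b_{ji}-\frac34$ for bits $b_{ji}$. The input is high if both players have a $1$ in some coordinate, and low otherwise. For each $i$, choose a random player $Y_i$, give it a uniform bit, and give the other player $0$. The coordinates are independent given $Y$, so $\mathsf H(\Pi\mid\omega)\ge\sum_iI(b_{1i},b_{2i};\Pi\mid Y,\omega)$.

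Fix $i$, the coins, and all $Y_{i'}$ with $i'\ne i$. Let $P_{uv}$ be the law of $\Pi$ when $(b_{1i},b_{2i})=(u,v)$. The players' inputs are now independent and the fibers are product sets, so $P_{01}P_{10}=P_{00}P_{11}$ pointwise. Write $\mathsf h^2(P,P')=1-\sum\sqrt{PP'}$ for the squared Hellinger distance. The information that a sample carries about a uniform bit is at least the squared Hellinger distance between its two conditional laws~\cite{BJKS}. So the $i$th term is at least the average of
\[
\tfrac12\big(\mathsf h^2(P_{00},P_{10})+\mathsf h^2(P_{00},P_{01})\big)\ge\tfrac14\mathsf h^2(P_{10},P_{01})=\tfrac14\mathsf h^2(P_{00},P_{11})\ge\tfrac18\mathrm{TV}(P_{00},P_{11})^2 .
\]
By correctness, this total variation distance is at least $0.8$ on average. Each term is thus $\Omega(1)$.

\medskip\noindent\textbf{(c)} Put $\beta=8\gamma\le1/2$ and $x_{ji}=(\sigma_{ji}-\beta/2)/2$ for signs $\sigma_{ji}$. Under the distribution $P_0$, which is the one claimed in the lemma, the signs are independent and uniform. Under $P_i$ they are still independent, but those in column $i$ have mean $\beta$.

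By Hoeffding's inequality, a column mean deviates from its expectation by $\beta/4$ in a given direction with probability at most $e^{-2k'\gamma^2}\le1/(100d)$. So with probability at least $0.99$ the input is low under $P_0$, and with probability at least $0.99$ it is high under $P_i$. The two laws of $(\omega,\Pi)$ are therefore at total variation distance at least $0.78$. By Pinsker's inequality their relative entropy exceeds $1$, where we use natural logarithms from now on.

Fix $\omega$, and let $a_{ji}(\Pi)=\E_0[\sigma_{ji}\mid\Pi]$. Given $\Pi$, the players' inputs are independent under $P_0$. Hence
\[
\frac{P_i(\Pi)}{P_0(\Pi)}=\E_0\Big[\prod_j(1+\beta\sigma_{ji})\ \Big|\ \Pi\Big]=\prod_j(1+\beta a_{ji}).
\]
We have $-\ln(1+u)\le-u+u^2$ for $|u|\le1/2$, and $\E_0a_{ji}=0$. Pinsker's inequality also gives $\E_0a_{ji}^2\le2I(\sigma_{ji};\Pi)$. So the laws of $\Pi$ satisfy
\[
\sum_i\mathrm{KL}(P_0\,\|\,P_i)\le\beta^2\sum_{i,j}\E_0a_{ji}^2\le2\beta^2\sum_{i,j}I(\sigma_{ji};\Pi)\le2\beta^2\,\mathsf H(\Pi),
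\]
where the last step uses the independence of the signs. Averaging over $\omega$ yields $\mathsf H(\Pi\mid\omega)\ge d/(2\beta^2)=\Omega(d/\gamma^2)$.
\end{proof}

\end{document}
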